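\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\ii}{\mathbf i}
\newcommand{\Hyp}{\mathbb H}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Euclidean triangles and rigidity of hyperbolic polyhedral $3$-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Luo and Yang that curvature determines a hyper-ideal polyhedral metric up to isometry, and a decorated ideal polyhedral metric up to isometry and change of decorations. The only tools are the hyperbolic cosine laws and an inequality for a pair of Euclidean triangles. The inequality is applied to one triangle for each ideal tetrahedron and to eight triangles for each hyper-ideal tetrahedron.
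\end{abstract}

\section{Introduction}

\subsection{Statements of results}

Gluing ideal or hyper-ideal hyperbolic tetrahedra along their faces produces a space with cone singularities along the edges. Luo and Yang \cite{LY} proved that, once the triangulation is fixed, the cone angles determine the space. Their proof extends the co-volume of a tetrahedron, across all degenerate tetrahedra, to a $C^1$ convex function of the edge lengths.

The purpose of this paper is to derive their theorem from plane geometry. We attach eight Euclidean triangles to a hyper-ideal tetrahedron, in such a way that its dihedral angles are, up to a constant, sums of angles of the triangles. Two tetrahedra can then be compared directly, triangle by triangle. No volume function, Schl\"afli formula or degenerate tetrahedron is needed, and we never have to know which lengths or angles are realized by tetrahedra.

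Let $(M,\T)$ be a triangulated compact pseudo $3$-manifold, with or without boundary.

\begin{definition}
A {\em decorated hyperbolic polyhedral metric} on $(M,\T)$ realizes the tetrahedra of $\T$ as decorated ideal tetrahedra, and the face pairings as isometries that match the decorations. A {\em hyper-ideal polyhedral metric} realizes them as hyper-ideal tetrahedra and isometries of hexagonal faces. If $k(e)$ is the cone angle at an edge $e$, the {\em curvature} at $e$ is $2\pi-k(e)$ when $e$ is interior and $\pi-k(e)$ when $e$ lies in the boundary.
\end{definition}

\begin{theorem}[Luo--Yang {\cite[Theorem 1.2]{LY}}]\label{main}
Let $(M,\T)$ be a triangulated compact pseudo $3$-manifold.
\begin{enumerate}[(a)]
\item Two decorated hyperbolic polyhedral metrics on $(M,\T)$ with the same curvature differ by an isometry and a change of decorations.
\item Two hyper-ideal polyhedral metrics on $(M,\T)$ with the same curvature are isometric.
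\end{enumerate}
\end{theorem}

The theorem follows by summing the next inequality over $\T$. Vertices of tetrahedra are labelled $1,2,3,4$, and isometries are understood to respect the labels. Whenever two objects are compared, the second carries a tilde, and we write $\Delta f=\tilde f-f$ for any quantity $f$ attached to them.

\begin{theorem}\label{mono}
Let $\sigma$ and $\tilde\sigma$ be tetrahedra with edge lengths $l_{ij},\tilde l_{ij}$ and dihedral angles $a_{ij},\tilde a_{ij}$. Suppose that either (a) both are decorated ideal, or (b) both are hyper-ideal. Then
\begin{equation}\label{ineq}
\sum_{i<j}\Delta a_{ij}\,\Delta l_{ij}\geqslant 0.
\end{equation}
If equality holds, then $\sigma$ and $\tilde\sigma$ are isometric, where decorations are disregarded.
\end{theorem}

What is new here is the proof of Theorem \ref{mono} (b), rather than its statement. By the Schl\"afli formula, (\ref{ineq}) also follows from the strict concavity of the volume on the convex set of dihedral angles. In the ideal case this concavity is due to Rivin \cite{Riv}, and our passage from (\ref{ineq}) to rigidity is a form of the uniqueness argument of Casson and Rivin (see \cite{FG}). In the hyper-ideal case, that route requires the description of the set of angles \cite{BB} and Schlenker's concavity theorem \cite{Sch}, which is proved by showing that the Hessian is nowhere degenerate and finding its signature at one tetrahedron. The proof in \cite{LY} uses both results in addition to the convex extension, and the later uniqueness proofs in \cite{FGL} and \cite[Proposition 2.1]{FLW} also go through such an extension. Section \ref{hyper} replaces all of these by the solution of one quadratic equation.

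That equation comes from the volume formulas of Cho--Kim \cite{CK} and Murakami--Yano \cite{MY}, in the edge length form found by Murakami and Ushijima \cite{MU}. For compact tetrahedra, and modulo $\pi$, our Proposition \ref{angle} corresponds to \cite[Proposition 4.3]{MU}. Rudenko's projective equivalence between lengths and angles \cite{Rud} is closely related, as is the saddle point analysis of $6j$-symbols for hyper-ideal tetrahedra \cite{Har,LMSWY}. Doyle and Leibon \cite{DL} express the scissors class of a doubled tetrahedron by eight oriented ideal tetrahedra. The work closest in spirit is that of Springborn \cite{Spr}, who proved concavity for tetrahedra with one ideal and three hyper-ideal vertices by writing twice the volume as a sum of five ideal volumes. Our observation is that, with four hyper-ideal vertices, a root of the equation defines eight Euclidean triangles which all contribute to (\ref{ineq}) with the same sign. We have not found this in the literature. The further results of \cite{LY}, on angle structures of maximum volume, are not treated here.

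Section \ref{prelim} fixes notation and proves the inequality for triangles. Parts (a) and (b) of Theorem \ref{mono} are proved in Sections \ref{ideal} and \ref{hyper}, and Theorem \ref{main} is deduced in Section \ref{global}.

\section{Preliminaries on triangulations and Euclidean triangles}\label{prelim}

\subsection{Triangulations}

The space $M$ is the quotient of a finite disjoint family $T$ of tetrahedra by affine identifications of some pairs of faces. The sets $E$ of edges and $V$ of vertices of $\T$ consist of the resulting classes of edges and vertices of members of $T$. In a polyhedral metric of either kind, all edges in a class $e\in E$ have the same length $l(e)$. The sum of their dihedral angles is the \emph{cone angle} $k(e)$. A tetrahedron may contribute several terms to this sum.

\subsection{An inequality for Euclidean triangles}

We write $\ii=\sqrt{-1}$. The lemma below expresses Rivin's concavity \cite{Riv}; the proof is the classical argument of Noshiro and Warschawski for univalence on a convex domain.

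\begin{lemma}\label{triangle}
Let $\tau$ and $\tilde\tau$ be Euclidean triangles with side lengths $x_j,\tilde x_j$ and opposite angles $\alpha_j,\tilde\alpha_j$. Then
$$\sum_{j=1}^3\Delta\alpha_j\,\Delta\ln x_j\geqslant0,$$
and equality implies $\alpha_j=\tilde\alpha_j$ for all $j$.
\end{lemma}

\begin{proof}
Since $\sum_j\Delta\alpha_j=0$, rescaling either triangle does not change the sum. So we may assume that $\tau$ has vertices $0,1,\zeta$ with $\im\zeta>0$ and $(x_1,x_2,x_3)=(|\zeta|,|1-\zeta|,1)$, and similarly for $\tilde\tau$. On the strip $0<\im\xi<\pi$, the principal logarithm $g(\xi)=\log(1-e^\xi)$ is holomorphic, and $g'(\xi)=1+1/(e^\xi-1)$ has negative imaginary part. At $\xi=\log\zeta$ we have
$$\xi=\ln x_1+\ii\alpha_2,\qquad g(\xi)=\ln x_2-\ii\alpha_1.$$
As the strip is convex,
$$\sum_{j=1}^3\Delta\alpha_j\,\Delta\ln x_j=-\im\big(\overline{\Delta\xi}\,\Delta g\big)=-|\Delta\xi|^2\int_0^1\im g'(\xi+r\Delta\xi)\,dr.$$
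This is positive unless $\Delta\xi=0$.
\end{proof}

\section{Decorated ideal tetrahedra}\label{ideal}

A \emph{decorated ideal tetrahedron} is the convex hull of four non-coplanar points $v_1,\dots,v_4\in\partial\Hyp^3$, together with a horosphere $H_i$ centered at each $v_i$. The length $l_{ij}$ is the signed distance between $H_i$ and $H_j$ along $v_iv_j$, negative when the horoballs overlap. Opposite edges of an ideal tetrahedron have equal dihedral angles.

\begin{proof}[Proof of Theorem \ref{mono} (a)]
Work in the upper half-space, with $v_4=\infty$ and $H_4$ at height $1$. Let $d_i$ be the Euclidean diameter of $H_i$ for $i\leqslant3$. For $\{i,j,k\}=\{1,2,3\}$, the Euclidean triangle $v_1v_2v_3$ has the angle $\alpha_k=a_{k4}=a_{ij}$ opposite to the side of length $x_k=|v_i-v_j|$. From $l_{k4}=-\ln d_k$ and $l_{ij}=\ln(x_k^2/(d_id_j))$ we get
$$l_{ij}+l_{k4}=2\ln x_k-\ln(d_1d_2d_3).$$
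The same holds for $\tilde\sigma$. Since $\sum_k\Delta\alpha_k=0$, the left side of (\ref{ineq}) equals $2\sum_k\Delta\alpha_k\,\Delta\ln x_k$, which is non-negative by Lemma \ref{triangle}. If it vanishes, the two triangles are similar, and the similarity extends to an isometry of $\Hyp^3$ taking $\sigma$ to $\tilde\sigma$.
\end{proof}

\section{Hyper-ideal tetrahedra}\label{hyper}

\subsection{Preliminaries}

A \emph{hyper-ideal tetrahedron} $\sigma$ is a compact convex polyhedron in $\Hyp^3$ with the combinatorial type of a truncated tetrahedron, all of whose hexagonal faces are right-angled. Its triangular faces, the \emph{vertex triangles}, are numbered $1,\dots,4$. The edge $e_{ij}$, of length $l_{ij}$ and dihedral angle $a_{ij}\in(0,\pi)$, joins the $i$-th and $j$-th vertex triangles and is perpendicular to both. Thus the angles of the vertex triangles are the $a_{ij}$.

Write $c_{ij}=\cosh l_{ij}$ and $s_{ij}=\sinh l_{ij}$, and abbreviate $c=c_{12}$, $s=s_{12}$. We will use the elementary identity
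\begin{equation}\label{F}
\begin{split}
F(x,y)&:=\cosh^2x+\cosh^2y+2c\cosh x\cosh y+s^2\\
&\phantom{:}=\big(c+\cosh(x+y)\big)\big(c+\cosh(x-y)\big).
\end{split}
\end{equation}

Let $x_{jk}$ be the length of the side of the first vertex triangle between $e_{1j}$ and $e_{1k}$. The cosine laws for right-angled hexagons and for triangles \cite[\S3.5]{Rat} state that
$$\cosh x_{jk}=\frac{c_{1j}c_{1k}+c_{jk}}{s_{1j}s_{1k}},\qquad
\cos a_{12}=\frac{\cosh x_{23}\cosh x_{24}-\cosh x_{34}}{\sinh x_{23}\sinh x_{24}}.$$
The first gives $(s\,s_{1k}\sinh x_{2k})^2=F(l_{1k},l_{2k})$ for $k=3,4$. Multiplying the numerator and denominator of the second by $s^2s_{13}s_{14}$, we obtain the familiar formula
\begin{equation}\label{cos}
\cos a_{12}=\frac{c_{13}c_{14}+c_{23}c_{24}+c\,(c_{13}c_{24}+c_{14}c_{23})-s^2c_{34}}{\sqrt{F(l_{13},l_{23})F(l_{14},l_{24})}}.
\end{equation}
In particular, the six lengths $l_{ij}$ determine all faces and dihedral angles of $\sigma$, and hence its isometry class.

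\subsection{Eight Euclidean triangles}

Regard the $e_{ij}$ as the edges of the complete graph on $\{1,2,3,4\}$. Counting the empty cycle, this graph has eight cycles $C$. The empty cycle and the three $4$-cycles are \emph{even}, with sign $\varepsilon_C=1$. The four $3$-cycles are \emph{odd}, with sign $\varepsilon_C=-1$. Every edge lies on two even and two odd cycles. Let $l(C)$ be the sum of the lengths of the edges of $C$, put
$$f_C(z)=1+\varepsilon_Ce^{l(C)}z,$$
and consider the equation
\begin{equation}\label{root}
\prod_{C\text{ even}}f_C(z)=\prod_{C\text{ odd}}f_C(z).
\end{equation}

\begin{proposition}\label{angle}
Equation (\ref{root}) has a root $z$ with $\im z>0$ such that, for every edge $e_{ij}$, the number $\prod_{C\ni e_{ij}}f_C(z)^{\varepsilon_C}$ is a negative real multiple of $e^{\ii a_{ij}}$.
\end{proposition}

\begin{proof}
The two sides of (\ref{root}) have the same constant term and the same coefficient of $z^4$. The coefficients of $z$ and $z^3$ are positive on the left and negative on the right. So the difference is $z$ times a real quadratic polynomial with non-zero roots. Fix one of these roots $z$ with $\im z\geqslant0$. No $f_C(z)$ vanishes, because the left side of (\ref{root}) has only negative zeros and the right side has only positive zeros.

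Equation (\ref{root}) does not depend on the labelling of the vertices, so it is enough to treat $e_{12}$. Put $t=e^{l_{12}}$, $u=e^{l_{34}}$, $w=e^{(l_{13}+l_{14}+l_{23}+l_{24})/2}z$ and
$$p_\pm=\cosh\frac{(l_{13}+l_{23})\pm(l_{14}+l_{24})}2,\qquad
q_\pm=\cosh\frac{(l_{13}-l_{23})\pm(l_{14}-l_{24})}2.$$
Let $R=\prod_{C\ni e_{12}}f_C(z)^{\varepsilon_C}$. By (\ref{root}), we also have $R=\prod_{C\not\ni e_{12}}f_C(z)^{-\varepsilon_C}$. Multiplied out, these two expressions are
$$R=\frac{1+2tuq_-w+t^2u^2w^2}{1-2tp_-w+t^2w^2}=\frac{1-2uq_+w+u^2w^2}{1+2p_+w+w^2}.$$
With $P_\pm=p_\pm R+uq_\pm$, they can be written as
$$\frac{1-R}w+t^2(u^2-R)w=-2tP_-,\qquad \frac{1-R}w+(u^2-R)w=2P_+.$$
Solving this linear system and using $t^2-1=2ts$, we find
\begin{equation}\label{linear}
\frac{s(1-R)}w=P_-+tP_+,\qquad s(u^2-R)w=-(P_-+t^{-1}P_+).
\end{equation}
The product of these two equations no longer involves $w$:
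$$P_+^2+P_-^2+2cP_+P_-+s^2(1-R)(u^2-R)=0.$$
This is the quadratic equation $\lambda R^2+2u\nu R+u^2\mu=0$, where, by (\ref{F}) and $1+u^2=2uc_{34}$,
\begin{align*}
\lambda&=p_+^2+p_-^2+2cp_+p_-+s^2=\big(c+\cosh(l_{13}+l_{23})\big)\big(c+\cosh(l_{14}+l_{24})\big),\\
\mu&=q_+^2+q_-^2+2cq_+q_-+s^2=\big(c+\cosh(l_{13}-l_{23})\big)\big(c+\cosh(l_{14}-l_{24})\big),\\
\nu&=p_+q_++p_-q_-+c\,(p_+q_-+p_-q_+)-s^2c_{34}.
\end{align*}
By (\ref{F}) again, $\sqrt{\lambda\mu}$ is the denominator in (\ref{cos}). The identities
\begin{align*}
2p_\pm q_\pm&=\cosh(l_{13}\pm l_{14})+\cosh(l_{23}\pm l_{24}),\\
2p_\pm q_\mp&=\cosh(l_{13}\pm l_{24})+\cosh(l_{23}\pm l_{14})
\end{align*}
show that $\nu$ is the numerator. Thus $\nu=\sqrt{\lambda\mu}\cos a_{12}$, and
\begin{equation}\label{R}
R=-u\sqrt{\mu/\lambda}\;e^{\pm\ii a_{12}}.
\end{equation}
In particular, $R$ is not real.

To find the sign, note that the first equation in (\ref{linear}) has the form $s/w=(A+BR)/(1-R)$ with $A,B>0$. Hence
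$$\im\frac sw=\frac{A+B}{|1-R|^2}\,\im R\neq0.$$
Since $\im z\geqslant0$, this forces $\im z>0$ and $\im R<0$. So the sign in (\ref{R}) is $+$.
\end{proof}

Fix such a root $z$, and let $\psi=\arg z\in(0,\pi)$. For each cycle $C$, define $\tau_C$ to be the Euclidean triangle with vertices
$$0,\qquad -\varepsilon_C,\qquad e^{l(C)}z.$$
Its side lengths are $1$, $e^{l(C)}|z|$ and $y_C=|f_C(z)|$. The angle opposite to $y_C$ is $\pi-\psi$ for even $C$ and $\psi$ for odd $C$. Let $\beta_C$ be the angle opposite to $e^{l(C)}|z|$, that is, the angle at $-\varepsilon_C$. Then
\begin{equation}\label{polar}
f_C(z)^{\varepsilon_C}=y_C^{\varepsilon_C}e^{\ii\beta_C}.
\end{equation}

\begin{corollary}\label{eight}
The triangles $\tau_C$ satisfy
$$\sum_C\varepsilon_C\ln y_C=0,\qquad \sum_C\beta_C=2\pi,\qquad \sum_{C\ni e_{ij}}\beta_C=\pi+a_{ij}.$$
\end{corollary}

\begin{proof}
By (\ref{root}), the product of the eight numbers (\ref{polar}) is $1$. This gives the first identity, and the second modulo $2\pi$. Now $0<\beta_C<\psi$ for even $C$ and $0<\beta_C<\pi-\psi$ for odd $C$. Therefore $0<\sum_C\beta_C<4\pi$, and the second identity follows. The third holds modulo $2\pi$ by Proposition \ref{angle}, and both of its sides lie in $(0,2\pi)$.
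\end{proof}

\subsection{A proof of Theorem \ref{mono} (b)}

Construct the triangles $\tau_C$ and $\tilde\tau_C$ for $\sigma$ and $\tilde\sigma$. The sides of length $1$ contribute nothing in Lemma \ref{triangle}, so for each $C$ the lemma reads
\begin{equation}\label{each}
\Delta\beta_C\big(\Delta l(C)+\Delta\ln|z|\big)-\varepsilon_C\,\Delta\psi\,\Delta\ln y_C\geqslant0.
\end{equation}
Add these eight inequalities. By the first two identities of Corollary \ref{eight}, the terms containing $\Delta\psi$ cancel, and so do those containing $\Delta\ln|z|$. By the third, what remains is
$$0\leqslant\sum_C\Delta\beta_C\,\Delta l(C)=\sum_{i<j}\Delta l_{ij}\sum_{C\ni e_{ij}}\Delta\beta_C=\sum_{i<j}\Delta l_{ij}\,\Delta a_{ij}.$$

If equality holds, then it holds in (\ref{each}) for every $C$. So $\tau_C$ and $\tilde\tau_C$ are similar, and comparing the ratio of the two sides at $0$ gives $\Delta l(C)+\Delta\ln|z|=0$. The empty cycle shows that $\Delta\ln|z|=0$, whence $\Delta l(C)=0$ for all $C$. Finally, $2l_{ij}$ is the total length of the two $3$-cycles through $e_{ij}$ minus the length of the $4$-cycle avoiding $e_{ij}$. Thus $\Delta l_{ij}=0$ for all $i<j$, and $\sigma$ and $\tilde\sigma$ are isometric. \qed

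\section{Global rigidity of polyhedral metrics}\label{global}

\begin{proof}[Proof of Theorem \ref{main}]
Take two polyhedral metrics on $(M,\T)$ of the same kind and with the same curvature. Then $\Delta k(e)=0$ at every edge, interior or boundary. Grouping the edges of the tetrahedra into their classes gives
$$\sum_{\sigma\in T}\ \sum_{i<j}\Delta a_{ij}(\sigma)\,\Delta l_{ij}(\sigma)=\sum_{e\in E}\Delta k(e)\,\Delta l(e)=0.$$
By Theorem \ref{mono}, each inner sum is non-negative and hence zero, and the two realizations of each $\sigma\in T$ are isometric. An isometry between ideal triangles, or between right-angled hexagons, is determined by the correspondence of their sides. So the isometries of the tetrahedra commute with the face pairings and descend to an isometry of the glued spaces. This proves (b).

In case (a), use this isometry to identify the two spaces. At each vertex of each tetrahedron there are now two concentric horospheres. The face pairings match both decorations, so the signed distance between the two horospheres depends only on the class of the vertex in $V$. It defines a function $h\colon V\to\R$ with $\Delta l(e)=h(v)+h(v')$ for each edge $e$ with ends $v,v'$. Hence the two metrics differ by a change of decorations.
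\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} Bao, Xiliang; Bonahon, Francis, {\em Hyperideal polyhedra in hyperbolic 3-space}. Bull. Soc. Math. France 130 (2002), 457--491.

\bibitem{CK} Cho, Yunhi; Kim, Hyuk, {\em On the volume formula for hyperbolic tetrahedra}. Discrete Comput. Geom. 22 (1999), 347--366.

\bibitem{DL} Doyle, Peter; Leibon, Gregory, {\em 23040 symmetries of hyperbolic tetrahedra}. arXiv:math/0309187.

\bibitem{FGL} Feng, Ke; Ge, Huabin; Liu, Chunlei, {\em Rigidity, volume and angle structures of 1-3 type hyperbolic polyhedral 3-manifolds}. arXiv:2501.08081.

\bibitem{FLW} Feng, Ke; Lin, Aijin; Wu, Longxiang, {\em The sharp valence bound for geometric ideal triangulations}. arXiv:2612.24869.

\bibitem{FG} Futer, David; Gu\'eritaud, Fran\c cois, {\em From angled triangulations to hyperbolic structures}. Contemp. Math. 541 (2011), 159--182.

\bibitem{Har} Hartman, Thomas, {\em Triangulating quantum gravity in AdS$_3$}. arXiv:2507.12696.

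\bibitem{LMSWY} Liu, Tianyue; Ming, Shuang; Sun, Xin; Wu, Baojun; Yang, Tian, {\em Asymptotics of $b$-$6j$ symbols and anti-de Sitter tetrahedra}. arXiv:2511.20953.

\bibitem{LY} Luo, Feng; Yang, Tian, {\em Volume and rigidity of hyperbolic polyhedral $3$-manifolds}. J. Topol. 11 (2018), 1--29. arXiv:1404.5365.

\bibitem{MU} Murakami, Jun; Ushijima, Akira, {\em A volume formula for hyperbolic tetrahedra in terms of edge lengths}. J. Geom. 83 (2005), 153--163. arXiv:math/0402087.

\bibitem{MY} Murakami, Jun; Yano, Masakazu, {\em On the volume of a hyperbolic and spherical tetrahedron}. Comm. Anal. Geom. 13 (2005), 379--400.

\bibitem{Rat} Ratcliffe, John, {\em Foundations of hyperbolic manifolds}. Second edition, Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem{Riv} Rivin, Igor, {\em Euclidean structures on simplicial surfaces and hyperbolic volume}. Ann. of Math. (2) 139 (1994), 553--580.

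\bibitem{Rud} Rudenko, Daniil, {\em Rational elliptic surfaces and the trigonometry of tetrahedra}. arXiv:1908.01141.

\bibitem{Sch} Schlenker, Jean-Marc, {\em Hyperideal polyhedra in hyperbolic manifolds}. arXiv:math/0212355.

\bibitem{Spr} Springborn, Boris, {\em A variational principle for weighted Delaunay triangulations and hyperideal polyhedra}. J. Differential Geom. 78 (2008), 333--367. arXiv:math/0603097.

\end{thebibliography}

\end{document}
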